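\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\Mbar}{\overline{\mathcal M}}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\sq}{\mathsf q}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cY}{\mathcal Y}
\newcommand{\one}{\mathbf 1}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{\large\textbf{THE SPECIAL CORRELATOR AND THE GROMOV-WITTEN CLASSES OF EVEN DIMENSIONAL INTERSECTIONS OF TWO QUADRICS}}
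\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a smooth intersection of two quadrics of even dimension $n\geq4$. X.~Hu reconstructed the genus zero Gromov-Witten invariants of $X$ up to one special invariant, which he computed for $n=4$. We show that this invariant equals $(-1)^{n/2}/2$ for every $n$. We also show that the WDVV equations admit any value for it, and we establish a quadratic relation between it and an invariant of length $2n+2$. These three statements were conjectured by Hu. Finally, we express the Gromov-Witten classes of $X$ in all genera in terms of those of an orbifold projective line and an explicit hypergeometric $R$-matrix.
\end{abstract}

\tableofcontents

\section{Introduction}
Throughout, $X\subset\PP^{n+2}$ is a smooth complex complete intersection of two quadrics, and
\[
n=2m\geq4,\qquad N=n+3 .
\]
Genus zero primary Gromov-Witten invariants are called \emph{correlators}. Those with only ambient insertions are governed by the mirror theorem. For primitive insertions one relies on monodromy, and here $X$ is exceptional among complete intersections: its monodromy group is the finite Weyl group $W(D_N)$, which acts on a basis $\varepsilon_1,\dots,\varepsilon_N$ of $H^n_{\rm prim}(X)$ by permutations and even sign changes.

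Hu \cite[Theorems 1.1 and 1.2]{Hu21} computed the correlators of length $4$. He showed that the WDVV equations and monodromy then determine all correlators from one further number, the \emph{special correlator} $\langle\varepsilon_1,\dots,\varepsilon_N\rangle_{0,N,m}$. He found its value for $n=4$ by a computer assisted count of conics, and predicted it for all $n$ \cite[Conjecture 1.5]{Hu21}. The algorithm of Arg\"uz, Bousseau, Pandharipande and Zvonkine \cite{ABPZ} applies in principle in each fixed dimension. Gubarevich \cite{Gub25} studied the problem by degeneration and obtained a vanishing in another orthogonal basis, which leaves the value undetermined. He also announces a separate publication on the conjecture, which we have not seen.

Our first result is Hu's conjecture. The basis $\varepsilon_i$ is his, and is recalled in (\ref{eq-eps}).

\begin{theorem}[= Theorem \ref{thm-special}]\label{thmA}
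For every even $n=2m\geq4$,
\[
\langle\varepsilon_1,\dots,\varepsilon_{n+3}\rangle_{0,n+3,m}=\frac{(-1)^m}{2}.
\]
\end{theorem}

The reconstruction theorem thus no longer contains an unknown. For the proof we choose an $(m+1)$-plane in each of the $N$ singular quadrics containing $X$, and count rational curves of degree $m$ on $X$ that meet these planes. Each singular quadric has two families of such planes. We show that the count is a Chern number, independent of the families, plus a correction equal to $0$ or $1$. The correction is decided by the parity of the intersection of two maximal isotropic subspaces, as in Mumford's treatment of theta characteristics \cite{Mum71}.

Next we show that such geometric input cannot be avoided. Call a formal series on $H^*(X)$ an \emph{admissible potential} if it satisfies the WDVV, unit and Euler equations, is $W(D_N)$-invariant, and has the same correlators of length $3$ and $4$ as $X$. Let $\epsilon_i=\varepsilon_i$ for $m$ even and $\epsilon_i=\sqrt{-1}\,\varepsilon_i$ for $m$ odd, so that the $\epsilon_i$ are orthonormal.

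\begin{theorem}[= Theorems \ref{thm-free}, \ref{thm-ss} and \ref{thm-quad}]\label{thmB}
For each $\varkappa\in\CC$ there is exactly one admissible potential $\Phi_\varkappa$ with $\langle\epsilon_1,\dots,\epsilon_N\rangle=\varkappa$. It is generically semisimple if and only if $\varkappa\neq0$. Its correlators satisfy
\[
\langle\epsilon_1,\epsilon_1,\dots,\epsilon_{n+1},\epsilon_{n+1}\rangle=2^{n-3}\Big(\varkappa^2-\frac14\Big).
\]
\end{theorem}

Uniqueness here is Hu's theorem. Existence is \cite[Conjecture 4.9]{Hu21}. The last formula gives \cite[Conjecture 4.10]{Hu21}, which had been checked for $n\leq10$. The semisimplicity criterion shows that the argument of \cite[\S6]{Hu21} needs an additional input, and Theorem \ref{thmA} supplies it; see Remark \ref{rem-ss}.

We construct the potentials $\Phi_\varkappa$ from the projective line $\cY$ with $N$ orbifold points of order $2$. The free parameter is the Novikov variable $y$ of $\cY$. The construction works in every genus, and gives the following extension of the reconstruction theorem. Let $\Theta^y$ be the direct sum of the Gromov-Witten theory of $\cY$ and $n-1$ topological theories of rank one, normalized as in Section \ref{sec-orb}. Let $R(z)$ be the hypergeometric matrix of Section \ref{sec-R}.

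\begin{theorem}[= Theorem \ref{thm-all}]\label{thmC}
In all genera, the Gromov-Witten classes of $X$ are given by the Givental action
\[
\Omega^X=R.\Theta^{y},\qquad
y=\begin{cases}2^{-n-3},&n\equiv0\bmod4,\\-\sqrt{-1}\cdot2^{-n-3},&n\equiv2\bmod4.\end{cases}
\]
\end{theorem}

For each genus and number of markings the right side is a finite sum over stable graphs. It is taken at the origin of $H^*(X)$, where the quantum product is not semisimple. The formula is an enumerative counterpart of Kuznetsov's decomposition of $D^b(X)$ into $D^b(\cY)$ and $n-1$ line bundles \cite[Corollary 5.7]{Kuz08}. The idea of using $R$-matrices at non-semisimple points appears in work of Janda \cite{Jan15} and of Basalaev and Priddis \cite{BP16}. Hugtenburg \cite[\S6.2]{Hug22} constructs one for the quantum connection of the threefold intersection of two quadrics. Our use of formal solutions at $q=\infty$ follows the pattern of Acosta's Landau-Ginzburg/Fano correspondence \cite{Aco14}.

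The paper is arranged as follows. Section \ref{sec-pre} collects the results we quote. Section \ref{sec-special} proves Theorem \ref{thmA}. Section \ref{sec-family} constructs the theories $R.\Theta^y$. Section \ref{sec-rec} classifies the admissible potentials and proves Theorem \ref{thmC}. Section \ref{sec-quad} proves the quadratic relation.

\section{Preliminaries}\label{sec-pre}
\subsection{Cohomology and correlators of small length}
Let $V=\CC^N$, with basis $o_1,\dots,o_N$ and coordinates $Y_1,\dots,Y_N$. We may write $X=\{\varphi_1=\varphi_2=0\}\subset\PP(V)$, where $\varphi_1=\sum Y_i^2$, $\varphi_2=\sum\lambda_iY_i^2$, and the $\lambda_i$ are distinct. Put $w_i=\prod_{j\neq i}(\lambda_i-\lambda_j)$. The equations
\begin{equation}\label{eq-S}
\sum_i\lambda_i^kY_i/\sqrt{w_i}=0\qquad(0\leq k\leq m+1)
\end{equation}
define an $m$-plane $S\subset X$. Let $S_i$ be its image under $Y_i\mapsto-Y_i$, and let $h$ be the hyperplane class. The basis of \cite[\S7.1]{Hu21} is
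\begin{equation}\label{eq-eps}
\varepsilon_i=[S]+[S_i]-\tfrac12h^m,\qquad(\varepsilon_i,\varepsilon_j)=(-1)^m\delta_{ij}.
\end{equation}
Write $H=H^*(X;\CC)=H_{\rm amb}\oplus H_{\rm prim}$, where $H_{\rm amb}$ is spanned by the cup powers $\one,h,\dots,h^n$. The small quantum product is given by \cite{Bea95}, \cite[\S3.1]{Hu21}:
\begin{equation}\label{eq-small}
\begin{gathered}
h\diamond h^j=h^{j+1}\ \ (j\leq n-3),\qquad h\diamond h^{n-2}=h^{n-1}+4q,\qquad h\diamond h^{n-1}=h^n+8qh,\\
h\diamond h^n=4qh^2,\qquad h\diamond\epsilon_i=0,\qquad\epsilon_i\diamond\epsilon_j=\delta_{ij}\big(\tfrac14h^n-qh\big).
\end{gathered}
\end{equation}
We set $q=1$ unless it is displayed. By \cite[Theorem 1.1]{Hu21},
\begin{equation}\label{eq-four}
\langle\epsilon_i,\epsilon_i,\epsilon_j,\epsilon_j\rangle=1\qquad\text{for all }i,j .
\end{equation}

\subsection{Admissible potentials}
Let $F$ be the genus zero potential of $X$ and $E$ its Euler field. We discard terms of degree at most $2$ from all potentials. The correlators of a potential are its derivatives at $0$.

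\begin{definition}
A formal series $\Phi$ on $H$ is \emph{admissible} if
\begin{enumerate}
\item[(i)] it satisfies WDVV for the Poincar\'e pairing, with flat unit $\one$;
\item[(ii)] $E\Phi=(3-n)\Phi$ up to quadratic terms;
\item[(iii)] it is $W(D_N)$-invariant;
\item[(iv)] it agrees with $F$ in degrees $3$ and $4$.
\end{enumerate}
\end{definition}

\begin{proposition}[{\cite[Theorem 4.6]{Hu21}}]\label{prop-Hu}
An admissible potential is determined by its correlator $\langle\epsilon_1,\dots,\epsilon_N\rangle$.
\end{proposition}

Hu states this for $F$. His recursions \cite[Lemmas 4.1--4.3, Propositions 4.4 and 4.5]{Hu21} are derived from (i)--(iv) alone, since the divisor equation and the dimension constraint enter them only through (ii).

\subsection{Cohomological field theories}\label{sec-cohft}
All cohomological field theories (CohFTs) below have a unit. For $a_i\in H[[z]]$, we write $\Omega_{g,k}(a_1,\dots,a_k)$ for the class obtained by substituting $\psi_i$ for $z$ in $a_i$. A star denotes the adjoint of an operator.

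Let $R(z)=1+R_1z+\cdots$ satisfy $R(z)R(-z)^*=1$, and put $P=R^{-1}$. The CohFT $R.\Omega$ is the sum over stable graphs defined in \cite[\S2]{PPZ}. A leg carries $P(z)$, an edge carries
\[
\mathsf V(z,w)=\frac{1-P(z)P(w)^*}{z+w},
\]
and a vertex carries
\[
\Omega^T_{g,k}(\cdots)=\sum_{l\geq0}\frac1{l!}\pi_{l*}\Omega_{g,k+l}(\cdots,T,\dots,T),\qquad T=z(\one-P\one)\in z^2H[[z]].
\]
Here $\pi_l$ forgets the last $l$ markings. The theories $\Omega$ and $R.\Omega$ have the same Frobenius algebra.

The genus zero part of $\Omega$ is encoded by Givental's cone $\mathcal C(\Omega)$. Its points are
\begin{equation}\label{eq-cone}
z\one+\mathbf t(-z)+\sum_{k\geq2}\sum_\alpha\frac{\gamma^\alpha}{k!}\int_{\Mbar_{0,k+1}}\frac{\Omega_{0,k+1}(\mathbf t,\dots,\mathbf t,\gamma_\alpha)}{z-\psi_{k+1}} .
\end{equation}
Here $\gamma_\alpha,\gamma^\alpha$ are dual bases, and $\mathbf t(z)=\sum_{j\geq0}t_jz^j$ has coefficients in a complete local $\CC$-algebra, with $t_0,t_1$ in the maximal ideal. We use three standard facts \cite{Giv01,Giv04}.
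\begin{enumerate}
\item[(C1)] $f\in\mathcal C(R.\Omega)$ if and only if $R(z)^*f\in\mathcal C(\Omega)$.
\item[(C2)] The tangent spaces of $\mathcal C(\Omega)$ are the spaces $L_tH[[z]]$. Here $L_0=1$ and $z\partial_\gamma L_t=L_t\circ(\gamma\star_t)$, where $\star_t$ is the big quantum product.
\item[(C3)] The cone of the topological theory of a Frobenius algebra consists of the points $z\exp(\tau(z)/z)$, with $\tau(z)$ of the same form as $\mathbf t(z)$.
\end{enumerate}

\section{Enumerative geometry and the special correlator}\label{sec-special}
By deformation invariance we may take $\lambda=(\lambda_1,\dots,\lambda_N)$ general in this section.

\subsection{Isotropic subspaces}
Put $\sq_i=\varphi_2-\lambda_i\varphi_1$. This form has kernel $\CC o_i$ and defines a cone $\mathsf Q_i\supset X$. Its maximal isotropic subspaces $\Lambda_i\subset V$ contain $o_i$, have dimension $m+2$, and form two irreducible families $G_i^{\pm}$. Let $G_i^+$ be the family of $\widehat S+\CC o_i$, where $S=\PP(\widehat S)$. Containing a given isotropic vector outside $\CC o_i$ is a condition of codimension $m$ on either family.

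Projection from $o_i$ makes $X$ a double cover of a smooth quadric of dimension $2m$. The cycles $X\cap\PP(\Lambda_i)$ are the preimages of the $m$-planes of this quadric, and the classes of its two rulings add up to $h^m$. For $\Lambda_i=\widehat S+\CC o_i$ the preimage is $S\cup S_i$. Hence
\[
[X\cap\PP(\Lambda_i)]=\tfrac12h^m\pm\varepsilon_i\qquad\text{for }\Lambda_i\in G_i^\pm .
\]
For signs $\nu=(\nu_1,\dots,\nu_N)$, invariance under even sign changes gives
\begin{equation}\label{eq-count}
\mathsf N(\nu):=\big\langle\tfrac12h^m+\nu_1\varepsilon_1,\dots,\tfrac12h^m+\nu_N\varepsilon_N\big\rangle_{0,N,m}
=2^{-N}\langle h^m,\dots,h^m\rangle+\Big(\prod_i\nu_i\Big)\langle\varepsilon_1,\dots,\varepsilon_N\rangle .
\end{equation}

Fix $\nu$ and a general $\Lambda=(\Lambda_i)\in G:=\prod_iG_i^{\nu_i}$. In the smooth stack $M=\Mbar_{0,N}(\PP(V),m)$ consider
\[
Z=\bigcap_i\ev_i^{-1}\PP(\Lambda_i).
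\]
The Gysin pullback of $[M]$ is a class $[Z]^\vir$ of dimension $N-4=2m-1$.

Let $\cE$ and $\cF$ be the bundles on $M$ whose fibres at a stable map $(C,p_1,\dots,p_N,f)$ are $H^0(C,L^2)^{\oplus2}$ and $\bigoplus_iL^2|_{p_i}$, where $L=f^*\cO(1)$. Their ranks are $4m+2$ and $2m+3$. Define
\[
\rho:\cE\to\cF,\qquad\rho(f_1,f_2)=\big(f_2(p_i)-\lambda_if_1(p_i)\big)_i .
\]
The section $s=(\varphi_1,\varphi_2)$ of $\cE$ cuts out $\Mbar_{0,N}(X,m)$, and $\rho(s)=0$ on $Z$. If $\rho$ were surjective along $Z$, then $\mathsf N(\nu)$ would be a Chern number of $\cE-\cF$ independent of $\nu$. So the special correlator comes from the degeneracy locus of $\rho$.

\subsection{The degeneracy locus}
By Serre duality, the dual of the cokernel of $\rho$ at a stable map is the space of pairs
\begin{equation}\label{eq-ab}
a,b\in H^0\big(C,\omega_C(\textstyle\sum p_i)\otimes L^{-2}\big),\qquad a(p_i)=\lambda_ib(p_i).
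\end{equation}
Indeed, a functional $(c_i)$ kills the image of $\rho$ exactly when $(c_i)$ and $(\lambda_ic_i)$ both kill $H^0(L^2)$. This means that they are the residues of sections $b$ and $a$, which are unique because $H^1(L^2)=0$.

\begin{definition}
A \emph{configuration of type $(d,e)$} consists of
\begin{itemize}
\item a set $J\subset\{1,\dots,N\}$ with $k=2d+2+e$ elements,
\item a stable curve $(C,(p_i)_{i\in J})$ of genus zero and a line bundle $L$ of degree $d$ on it,
\item a nowhere vanishing $x\in H^0(L)\otimes V$, up to scalar, with $x(p_i)\in\Lambda_i$ for $i\in J$.
\end{itemize}
We require that the bundle $\mathcal N=\omega_C(\sum_Jp_i)\otimes L^{-2}$, of degree $e$, has nonnegative degree on each component, and has sections $a,b$ with $b(p_i)\neq0$ and $a(p_i)=\lambda_ib(p_i)$ for all $i\in J$.
\end{definition}

We will use the following observation. Let $\beta_1,\dots,\beta_N:U\to U'$ be homogeneous quadratic maps of vector spaces.
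\begin{enumerate}
\item[($*$)] If $r$ vectors $\beta_j(g_j)$, with distinct indices $j$, are linearly independent, then the cone $\{\sum_j\beta_j(x_j)=0\}\subset U^N$ has codimension at least $r$.
\end{enumerate}
This holds because the cone meets the $r$-dimensional subspace $\bigoplus\CC g_j$ only at the origin. Write $V_d=V\otimes\CC[t]_{\leq d}$.

\begin{lemma}\label{lem-config}
For general $\lambda$ and $\Lambda$ there are finitely many configurations. Each has type $(m,1)$, with $C=\PP^1$, $p_i=\lambda_i$ and $x(\lambda_i)\notin\CC o_i$. None of them maps into $X$.
\end{lemma}

\begin{proof}
If $e=0$, then $a/b$ is constant, which is impossible because the $\lambda_i$ are distinct. For the same reason $\mathcal N$ has positive degree on every component with two or more markings. A reducible stable curve has two such components. So $e=1$ forces $C=\PP^1$, and $t=a/b$ is a coordinate with $p_i=\lambda_i$. In that case $d\leq m$, and
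\begin{equation}\label{eq-section}
\varphi_2(x(t))-t\varphi_1(x(t))=\sum_j(\lambda_j-t)x_j(t)^2=0,
\end{equation}
since this polynomial has degree at most $2d+1$ and has $2d+3$ zeros. It follows that $x(\lambda_i)\notin\CC o_i$ for $i\in J$. Otherwise the term $j=i$ in (\ref{eq-section}) would have a simple zero at $\lambda_i$, while all other terms vanish there to order at least two.

We now count dimensions, letting $\Lambda$ vary in $G$. Fix $J$, the dual graph of $C$, the multidegree of $L$, and the set $I=\{i\in J:x(p_i)\in\CC o_i\}$. There are finitely many choices. Let $D$ be the dimension of the resulting space of pairs (configuration, $\Lambda$), minus $\dim G$.

Since $h^0(\mathcal N)=e+1$, pointed curves with two sections $a,b$ of $\mathcal N$ depend on at most $k-3+2(e+1)$ parameters. As $\lambda$ is general, those with $b(p_i)\neq0$ and $(a/b)(p_i)=\lambda_i$ depend on at most $2e-1$ parameters. Let $c\geq1$ be the dimension of the space (\ref{eq-ab}) for $(C,(p_i)_{i\in J},L)$. The pointed curves that occur with a given $c$ then depend on at most $2e-1-c$ parameters.

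\emph{Case $I=\emptyset$.} The equations $\sq_i(x(p_i))=0$ read $\sum_j\beta_j(x_j)=0$, where
\[
\beta_j(g)=\big((\lambda_j-\lambda_i)g(p_i)^2\big)_{i\in J},\qquad g\in H^0(L).
\]
Squares span $H^0(L^2)$, as one sees by removing end components of $C$ one at a time. So the images of any two of the $\beta_j$ span the image $U'$ of the analogue of $\rho$ for this curve, and $\dim U'=k-c\leq N-1$. Take a maximal independent system of vectors $\beta_j(g_j)$ with distinct indices. If it had fewer than $k-c$ members, two indices would be unused, and maximality would force it to span $U'$, which is absurd. By ($*$) the equations therefore have codimension at least $k-c$. Each marking imposes $m$ conditions on $\Lambda$. Hence
\[
D\leq(2e-1-c)+\big(N(d+1)-1-(k-c)\big)-mk=d-1-(m-1)e .
\]
Since $2d+e\leq2m+1$, this is negative unless $(d,e)=(m,1)$, and then it is $0$.

\emph{Case $I\neq\emptyset$.} Here $e\geq2$, so $d\leq m-1$. The vectors $x(p_i)$, $i\in I$, are linearly independent. Thus $H^0(L)\to\bigoplus_{i\in I}L|_{p_i}$ is onto, and the requirements $x(p_i)\in\CC o_i$ are $(N-1)|I|$ independent linear conditions. Ignoring the quadratic equations, we get
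\begin{align*}
D&\leq(2e-2)+N(d+1)-1-(N-1)|I|-m(k-|I|)\\
&=3d-(m-2)e-(m+2)|I|\ \leq\ 3(m-1)-2(m-2)-(m+2)=-1 .
\end{align*}

It remains to exclude curves of type $(m,1)$ in $X$. Apply ($*$) to $\beta_j(g)=(g^2,\lambda_jg^2)$, with $g_{2l-1}=g_{2l}=t^{l-1}$ for $1\leq l\leq m+1$ and $g_N=1+t$. It shows that $\varphi_1(x)=\varphi_2(x)=0$ has codimension at least $N$ in $V_m$. For such curves $D\leq N(m+1)-1-N-mN=-1$.
\end{proof}

Consider the vector space
\[
\cT_\Lambda=\{x\in V_m:\ x(\lambda_i)\in\Lambda_i\text{ for all }i\}.
\]

\begin{proposition}\label{prop-degen}
For general $\Lambda$ we have $\dim\cT_\Lambda\leq1$. If $\cT_\Lambda=0$, then $\rho$ is surjective along $Z$. If $\cT_\Lambda=\CC x$, then $\rho|_Z$ fails to be surjective only at the point $z_0=(\PP^1,\lambda_1,\dots,\lambda_N,x)$, and $s(z_0)\neq0$.
\end{proposition}

\begin{proof}
Suppose a nonzero $x\in\cT_\Lambda$ has base points on $\PP^1$. Removing them gives a map of degree $d<m$ that satisfies at least $N-(m-d)\geq2d+3$ of the incidence conditions. This yields a configuration of type $(d,1)$, contrary to Lemma \ref{lem-config}. So every point of $\PP(\cT_\Lambda)$ is a configuration, and finiteness gives $\dim\cT_\Lambda\leq1$.

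Now take a point of $Z$ with a nonzero pair (\ref{eq-ab}). Cut $C$ at the nodes where $a$ and $b$ both vanish, and take a connected piece $C'$ on which $(a,b)\not\equiv0$. Keep only the set $J$ of markings of $C'$ at which $b\neq0$. Then $a,b$ are sections of $\omega_{C'}(\sum_Jp_i)\otimes L^{-2}$, and $(a,b)$ is not identically zero on any component. So this bundle has nonnegative degree on each component. In particular each component has at least two special points, and if it has exactly two, then $L$ and this bundle are trivial on it. Such a component is not all of $C'$, because the $\lambda_i$ are distinct. Contracting these components gives a configuration.

By Lemma \ref{lem-config}, $C'$ carries all the markings and the whole degree. Stability of the map implies that $C'=C$ and that nothing was contracted. The lemma now gives the remaining assertions.
\end{proof}

\begin{lemma}\label{lem-local}
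Suppose $\cT_\Lambda=\CC x$. Then $Z$ is smooth of dimension $2m-1$ at $z_0$, and the cokernel of $\rho|_Z$ is the skyscraper sheaf of length one at $z_0$.
\end{lemma}

\begin{proof}
Fix $p_i=\lambda_i$ for $i\leq3$. Near $z_0$, the stack $M$ is an open subset of $\mathcal M_{0,N}\times\PP(V_m)$. The differential of the equations of $Z$ is
\[
(\dot p,\dot x)\longmapsto\big(\dot x(\lambda_i)+\dot p_i\,x'(\lambda_i)\big)_i\in\bigoplus_iV/\Lambda_i .
\]
For $\dot p=0$ this is a map between spaces of dimension $N(m+1)$ with kernel $\CC x$, so its image is a hyperplane. Recall that
\begin{equation}\label{eq-res}
\sum_ig(\lambda_i)/w_i=0\qquad\text{if }\deg g\leq N-2=2m+1 .
\end{equation}
Hence this hyperplane is killed by the functional $(u_i)\mapsto\sum_i\sq_i(x(\lambda_i),u_i)/w_i$, where $\sq_i(\cdot,\cdot)$ is the bilinear form of $\sq_i$. Differentiating (\ref{eq-section}) gives $2\sq_i(x(\lambda_i),x'(\lambda_i))=\varphi_1(x(\lambda_i))$. By (\ref{eq-section}) the polynomial $\varphi_1(x(t))$ has degree at most $2m-1$, and it is nonzero because $s(z_0)\neq0$. So it is nonzero at one of the $2m$ points $\lambda_4,\dots,\lambda_N$, and the differential is onto. Thus $Z$ is smooth of the expected dimension at $z_0$. Since the kernel for $\dot p=0$ is $\CC x$, the map $Z\to\mathcal M_{0,N}$ is an immersion there.

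Near $z_0$, the pairs (\ref{eq-ab}) are pairs of linear polynomials. At $z_0$ they are the multiples of $(t,1)$, so the cokernel of $\rho|_Z$ is the structure sheaf of a subscheme supported at $z_0$. Along a tangent vector to this subscheme, $(t,1)$ has a first order deformation $(\dot a,\dot b)$, and $\dot p_i=\lambda_i\dot b(\lambda_i)-\dot a(\lambda_i)$. The quadratic polynomial $t\dot b-\dot a$ vanishes at $\lambda_1,\lambda_2,\lambda_3$, so $\dot p=0$. The tangent vector is therefore zero.
\end{proof}

\subsection{A parity computation}
\begin{lemma}\label{lem-parity}
For every $\Lambda\in G$ we have $(-1)^{\dim\cT_\Lambda}=(-1)^{m+1}\prod_i\nu_i$.
\end{lemma}

\begin{proof}
Give $\bigoplus_iV/\CC o_i$, of dimension $2N(m+1)$, the nondegenerate form $\sum_i\sq_i/w_i$. Evaluation at the $\lambda_i$ embeds $V_m$ in this space. The image is isotropic by (\ref{eq-res}), and has dimension $N(m+1)$. So $\cT_\Lambda$ is the intersection of the two maximal isotropic subspaces $V_m$ and $\bigoplus_i\Lambda_i/\CC o_i$. The parity of its dimension is therefore constant on $G$, and changes when one $\nu_i$ changes.

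It suffices to treat $\Lambda_i=\widehat S+\CC o_i$. The equations (\ref{eq-S}) identify $V/\widehat S$ with $\CC^{m+2}$ and send $o_i$ to a multiple of $(1,\lambda_i,\dots,\lambda_i^{m+1})$. Let $(u_0(t),\dots,u_{m+1}(t))$ be the image of $x\in\cT_\Lambda$. Each $u_{k+1}-tu_k$ has degree at most $m+1$ and has $N$ zeros, so $u_k=t^ku_0$. As $\deg u_{m+1}\leq m$, all $u_k$ vanish. Thus $\cT_\Lambda=\widehat S\otimes\CC[t]_{\leq m}$, which has dimension $(m+1)^2$.
\end{proof}

\subsection{The value of the special correlator}
\begin{theorem}\label{thm-special}
Let $\mathsf c=\int_Mc_{2m-1}(\cE-\cF)\prod_i\ev_i^*h^{m+1}$. For general $\Lambda\in G$ we have $\mathsf N(\nu)=\mathsf c+\dim\cT_\Lambda$. Consequently $\langle\varepsilon_1,\dots,\varepsilon_N\rangle_{0,N,m}=(-1)^m/2$.
\end{theorem}

\begin{proof}
Let $M^\circ\subset M$ be the open substack where $\rho$ is surjective and no $p_i$ maps to the vertex $[o_i]$. By Proposition \ref{prop-degen} it contains $Z\cap\Mbar_{0,N}(X,m)$. On $M^\circ$ put $\cK=\ker\rho$. Let $W=\bigcap_i\ev_i^{-1}\mathsf Q_i\subset M^\circ$ be the zero locus of $\rho(s)$, and let $[W]^\vir$ be the localized Euler class of $(\cF,\rho(s))$.

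The virtual class of $\Mbar_{0,N}(X,m)$ is the localized Euler class of $(\cE,s)$ \cite{KKP}. On $M^\circ$ it thus equals $e(\cK,s)\cap[W]^\vir$. Away from the vertices, $\iota:\prod\PP(\Lambda_i)\to\prod\mathsf Q_i$ is an embedding of smooth varieties, and $\mathsf N(\nu)$ is the degree of $\iota^![\Mbar_{0,N}(X,m)]^\vir$. Gysin maps are functorial and commute with one another \cite[Chapter 6]{Ful98}. So $\iota^![W]^\vir=[Z]^\vir|_{M^\circ}$, and
\begin{equation}\label{eq-loc}
\mathsf N(\nu)=\deg\big(e(\cK,s)\cap[Z]^\vir|_{M^\circ}\big).
\end{equation}
If $\cT_\Lambda=0$, then $\cK$ extends to $Z$ as $\ker\rho$, and (\ref{eq-loc}) equals $\int_{[Z]^\vir}c_{2m-1}(\cE-\cF)=\mathsf c$.

Suppose $\dim\cT_\Lambda=1$. Blow up the smooth point $z_0\in Z$, with exceptional divisor $\Delta\cong\PP^{2m-2}$, and take the strict transform of $[Z]^\vir$. By Lemma \ref{lem-local}, the pullback of $\rho$ has cokernel $\cO_\Delta$. So its image and its kernel $\widetilde\cK$ are vector bundles, and
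\[
c(\widetilde\cK)=c(\cE-\cF)\,c(\cO_\Delta)=\frac{c(\cE-\cF)}{1-\Delta}.
\]
The section $s$ of $\widetilde\cK$ has no zero on $\Delta$, and $\cE$ and $\cF$ are trivial on $\Delta$. Hence (\ref{eq-loc}) equals
\[
\int c_{2m-1}(\widetilde\cK)=\mathsf c+\Delta^{2m-1}=\mathsf c+1.
\]

By Lemma \ref{lem-parity}, $\dim\cT_\Lambda=\frac12\big(1+(-1)^m\prod_i\nu_i\big)$. Comparing with (\ref{eq-count}) gives the special correlator.
\end{proof}

\begin{example}
For $n=4$ one has $\langle h^2,\dots,h^2\rangle_{0,7,2}=46656$ \cite[\S7.2]{Hu21}. The two counts are $46656/2^7\pm\frac12$, that is, $365$ and $364$.
\end{example}

\section{A family of cohomological field theories}\label{sec-family}
\subsection{The orbifold line}\label{sec-orb}
By (\ref{eq-small}), $(H_{\rm amb},\diamond)=\CC[h]/\big(h^{\diamond(n+1)}-16h^{\diamond2}\big)$. Let $r_1,\dots,r_{n-1}$ be the roots of $r^{n-1}=16$, and let $e_a$ be the idempotent with $h\diamond e_a=r_ae_a$. Put
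\[
e_0=\one-\tfrac1{16}h^{\diamond(n-1)},\qquad v=\tfrac14h^n-h=-4h\diamond e_0 .
\]
As a Frobenius algebra, $H=H_0\oplus\bigoplus_{a\geq1}\CC e_a$. The summand $H_0$ has basis $e_0,v,\epsilon_1,\dots,\epsilon_N$ and unit $e_0$, and
\[
\epsilon_i\diamond\epsilon_j=\delta_{ij}v,\qquad v\diamond v=v\diamond\epsilon_i=0,\qquad(e_0,v)=1,\qquad(e_0,e_0)=0 .
\]

The orbifold $\cY$ has a Gromov-Witten CohFT $\Omega^{\cY}=\sum_dy^d\Omega^{\cY,d}$ \cite{CR02,AGV}. Its state space has a basis consisting of $1$, the point class $\omega$, and the twisted classes $\phi_1,\dots,\phi_N$. We have
\[
(1,\omega)=1,\qquad(\phi_i,\phi_j)=\tfrac12\delta_{ij},\qquad c_1(\cY)=\chi\omega,\qquad\chi=2-\tfrac N2=\tfrac{1-n}2<0 .
\]
We need the following standard properties.
\begin{enumerate}
\item[(O1)] A class of degree $d$ vanishes unless the number of insertions $\phi_i$ is congruent to $d$ modulo $2$ for every $i$. Together with deformation invariance, this makes $\Omega^\cY$ invariant under $W(D_N)$.
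\item[(O2)] In genus $0$ and degree $d$, with $k$ twisted and $l$ untwisted markings, the virtual dimension is $\frac k2+l-2+\chi d$. Since $\chi<0$, the classes $\Omega^\cY_{g,k}$ are polynomial in $y$ in every genus.
\item[(O3)] $\langle\phi_1,\dots,\phi_N\rangle_{0,1}=1$ and $\langle\phi_i,\phi_i,\phi_i,\phi_i\rangle_{0,0}=-\frac14$. The first counts the identity map. The second is local at the orbifold point, and can be read off from the potential in \cite{ST11}.
\end{enumerate}

Multiply the pairing of $\cY$ by $\frac12$ and $\Omega^\cY_{g,k}$ by $2^{g-1}$. The result is again a CohFT. Identify its state space with $H_0$ by
\[
1=e_0,\qquad2\omega=v,\qquad2\phi_i=\epsilon_i .
\]
By (O2) only $d=0$ contributes to $\Omega^\cY_{0,3}$, so this is an isomorphism of Frobenius algebras. It sends $c_1(\cY)$ to $(n-1)h\diamond e_0$.

We define $\Theta^y$ to be the direct sum of this CohFT and the topological theories of the algebras $\CC e_a$. It is a CohFT on $H$ with Frobenius algebra $(H,\diamond)$.

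\subsection{A hypergeometric $R$-matrix}\label{sec-R}
Let $\delta$ act on $H_{\rm amb}[q^{\pm1},z^{\pm1}]$ as $zq\partial_q+h\diamond$, and on functions of $q$ as $zq\partial_q$. By (\ref{eq-small}) we have $h^j=B_j\one$, where
\[
B_j=\delta^j\ \ (j\leq n-2),\qquad B_{n-1}=\delta^{n-1}-4q,\qquad B_n=\delta^n-12q\delta-4qz .
\]
This module is thus generated by $\one$. Its one remaining relation, $\delta B_n\one=4qB_2\one$, says that $\one$ solves
\begin{equation}\label{eq-ode}
\delta^{n+1}\Psi=4q(2\delta+z)^2\Psi .
\end{equation}
Hence any solution $\Psi$ of (\ref{eq-ode}) defines a linear map $\mathsf D\one\mapsto\mathsf D\Psi$, where $\mathsf D$ runs over the polynomials in $\delta,q^{\pm1},z^{\pm1}$.

We use the formal solutions at $q=\infty$. In the algebra $\CC e_0\oplus\CC v=\CC[v]/(v^2)$, put
\begin{equation}\label{eq-Psi0}
\Psi_0=\sum_{l\geq0}c_lq^{\theta_l/z},\qquad\theta_l=-\frac v4-\Big(l+\frac12\Big)z,\qquad c_l=\prod_{j=0}^{l-1}\frac{\theta_j^{n+1}}{4(2\theta_j-z)^2}.
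\end{equation}
This solves (\ref{eq-ode}), and $c_l\in z^{l(n-1)}(\CC+\CC v/z)$. For $1\leq a\leq n-1$ there is a unique solution of the form
\[
\Psi_a=\exp\Big(\frac{(n-1)r_a(q^{1/(n-1)}-1)}z\Big)\,q^{-\frac n{2(n-1)}}\sum_{k\geq0}A_k\Big(\frac z{r_aq^{1/(n-1)}}\Big)^k,\qquad A_0=1 .
\]
Indeed, the first two orders of (\ref{eq-ode}) in $z$ give $r_a^{n-1}=16$ and the exponent $-n/(2n-2)$. At order $z^{k+1}$ the unknown $A_k$ occurs with a coefficient that is a nonzero multiple of $k$.

Put $\Psi=\Psi_0+\sum_a\Psi_ae_a$, and define
\begin{equation}\label{eq-R}
Q(z)h^j=B_j\Psi\big|_{q=1},\qquad Q(z)\epsilon_i=\epsilon_i,\qquad R(z)=Q(z)^* .
\end{equation}
Then $Q$ is a power series in $z$. Modulo $z$, the operator $\delta$ acts on $\Psi$ at $q=1$ as multiplication by $h$, so $Q(0)=1$.

Let $\xi=c_1(X)=(n-1)h$ and $U=\xi\diamond$. Let $\mu$ act on $H^{2j}(X)$ by $j-m$. Let $\mu_0$ act by $-\frac12$ on $e_0$, by $\frac12$ on $v$, and by $0$ on the $\epsilon_i$ and on $e_1,\dots,e_{n-1}$. Both $\mu$ and $\mu_0$ are skew-adjoint.

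\begin{lemma}\label{lem-R}
We have $R(z)R(-z)^*=1$, and $P=R^{-1}$ satisfies
\begin{equation}\label{eq-inter}
(z\partial_z+\mu_0+U/z)\circ P=P\circ(z\partial_z+\mu+U/z).
\end{equation}
Moreover $(v,R_1v)=1$.
\end{lemma}

\begin{proof}
The formulas for $\Psi_0$ and $\Psi_a$ show that $\Psi$ is killed by
\[
z\partial_z+(n-1)q\partial_q+\mu_0-U/z+m .
\]
Here $U$ is the constant operator taken at $q=1$. The operator $B_j$ is homogeneous of degree $j$ when $\deg z=1$ and $\deg q=n-1$. Therefore
\[
(z\partial_z+\mu_0-U/z)B_j\Psi=\big(j-m-(n-1)\delta/z\big)B_j\Psi .
\]
At $q=1$ this says $(z\partial_z+\mu_0-U/z)\circ Q=Q\circ(z\partial_z+\mu-U/z)$. The same identity holds trivially on $H_{\rm prim}$.

It follows that $\Gamma(z)=Q(z)Q(-z)^*$ satisfies $z\Gamma'=[U/z-\mu_0,\Gamma]$, with $\Gamma(0)=1$. On $H_{\rm prim}$ it is the identity. Decompose $H_{\rm amb}$ into generalized eigenspaces of $U$. The lowest coefficient of an off-diagonal block of $\Gamma$ commutes with $U$, so these blocks vanish. The blocks of rank one are constant.

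On $\CC e_0\oplus\CC v$, the Laurent series $\widetilde\Gamma=z^{\mu_0}\Gamma z^{-\mu_0}$ satisfies $z\widetilde\Gamma'=[U,\widetilde\Gamma]$. Here $U$ is nilpotent and nonzero, so $\widetilde\Gamma$ is a constant $\alpha+\beta U$. Then $\Gamma=\alpha+\beta U/z$, which forces $\Gamma=1$. This proves the symplectic condition. It also gives $P(z)=Q(-z)$, and hence (\ref{eq-inter}).

Finally, $Q(z)v=(\frac14\delta^n-4\delta-z)\Psi|_{q=1}$. Modulo $z^2$ its component in $H_0$ is $-4\theta_0-z=v+ze_0$. So $(v,R_1v)=(v,e_0)=1$.
\end{proof}

\subsection{Homogeneity}
\begin{proposition}\label{prop-hom}
For every $y\in\CC$, the CohFT $R.\Theta^y$ is $W(D_N)$-invariant. It is homogeneous of conformal dimension $n$ for the Euler field of $X$.
\end{proposition}

\begin{proof}
Invariance follows from (O1) and (\ref{eq-R}).

Consider any CohFT $\Omega$ with skew-adjoint grading operator $\mu$, where $\mu\one=-\frac{\mathsf d}2\one$, and with Euler field equal to $\xi$ at the origin. Homogeneity means that, for constant inputs $a=(a_1,\dots,a_k)$,
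\[
\Big(\deg-\frac{\mathsf d}2(2g-2+k)\Big)\Omega_{g,k}(a)+\pi_{1*}\Omega_{g,k+1}(a,\xi)=\sum_i\Omega_{g,k}(\dots,\mu a_i,\dots),
\]
where $\deg$ multiplies a class by its complex degree. Put $\dim=3g-3+k-\deg$ and $\cL=z\partial_z+\mu+z^{-1}\xi\diamond$. By the dilaton equation and the comparison formula for $\psi$-classes, homogeneity is equivalent to the following identity for all $a_i\in H[[z]]$:
\begin{equation}\label{eq-hom}
(g-1-\dim)\,\Omega_{g,k}(a)+\pi_{1*}\Omega_{g,k+1}\big(a,\cL(z\one)\big)=\sum_i\Omega_{g,k}\big(\dots,(\cL a_i)_+,\dots\big).
\end{equation}
The subscript $+$ drops negative powers of $z$. This identity does not involve $\mathsf d$, so it passes to direct sums. Thus it holds for $\Theta=\Theta^y$ with the operator $\cL_0=z\partial_z+\mu_0+U/z$. We must prove it for $R.\Theta$, with $\cL=z\partial_z+\mu+U/z$ and constant $a_i$.

Insert $l$ copies of $T$ in (\ref{eq-hom}) for $\Theta$, push forward, divide by $l!$, and sum over $l$. This gives (\ref{eq-hom}) for $\Theta^T$ and $\cL_0$, with $\cL_0(z\one)$ replaced by
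\[
\cL_0(z\one-T)=\cL_0P(z\one)=P\cL(z\one).
\]

Now expand the left side of (\ref{eq-hom}) for $R.\Theta$ over stable graphs. The operator $\dim$ is additive over vertices, and $g-1$ is the sum of the $g_{\rm v}-1$ plus the number of edges. Apply the identity for $\Theta^T$ at each vertex. This accounts for all terms of $\pi_{1*}$ except those in which the last leg lies on a trivalent rational vertex. Such a vertex acts by $U$, and is contracted by $\pi_1$ into a leg or an edge.

We are left with a sum of graphs with one modified leg or edge. By (\ref{eq-inter}), a modified leg carries
\[
(\cL_0Pa_i)_++\mathsf V(z,0)Ua_i=P\mu a_i+\frac{P-1}zUa_i+\frac{1-P}zUa_i=P\mu a_i .
\]
A modified edge carries
\[
\big((\cL_{0,z})_++(\cL_{0,w})_++1\big)\mathsf V(z,w)+\mathsf V(z,0)\,U\,\mathsf V(0,w).
\]
By (\ref{eq-inter}) again,
\[
(\cL_{0,z}+\cL_{0,w}+1)\mathsf V=\frac{U-P(z)UP(w)^*}{zw}.
\]
The two truncations subtract $\big(U(1-P(w)^*)+(1-P(z))U\big)/zw$. What remains is $-\mathsf V(z,0)U\mathsf V(0,w)$. So the edge terms cancel, and the leg terms give the right side of (\ref{eq-hom}).
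\end{proof}

\section{A sharp reconstruction theorem}\label{sec-rec}
\subsection{The admissible potentials}
\begin{theorem}\label{thm-free}
The genus zero potential of $R.\Theta^y$ is admissible, and has $\langle\epsilon_1,\dots,\epsilon_N\rangle=2^{n+2}y$. Hence for each $\varkappa\in\CC$ there is exactly one admissible potential $\Phi_\varkappa$ with $\langle\epsilon_1,\dots,\epsilon_N\rangle=\varkappa$.
\end{theorem}

\begin{proof}
Conditions (i)--(iii) follow from Proposition \ref{prop-hom}, and the cubic terms are those of $F$ by construction.

In length $4$, the Euler equation determines the correlators that contain $h$. Consider the WDVV relation
\[
\langle h\diamond a,b,c,d\rangle+\langle h,a,b\diamond c,d\rangle=\langle a,h\diamond b,c,d\rangle+\langle h,b,a\diamond c,d\rangle .
\]
For primitive $b$ we have $h\diamond b=0$, so it determines the correlators with both ambient and primitive insertions. For ambient $a$ and $b$ it moves factors $h$ from one insertion to the other, and so determines the purely ambient ones. By invariance, it remains to check (\ref{eq-four}).

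In the graph sum for $\langle\epsilon_i,\epsilon_i,\epsilon_j,\epsilon_j\rangle$, the graph without edges contributes $\frac12\cdot2^4\cdot(-\frac14)\delta_{ij}=-2\delta_{ij}$, by (O2) and (O3). The term with an insertion $T$ vanishes, because a product of three $\epsilon$'s is zero. A graph with one edge contributes $(v,R_1v)=1$ if the two indices at each vertex agree, and $0$ otherwise. The total is $1$ for $i\neq j$ and $3-2=1$ for $i=j$.

Consider now $\langle\epsilon_1,\dots,\epsilon_N\rangle$. Since $R$ is the identity on $H_{\rm prim}$, the edges and the insertions $T$ carry no twisted class. By (O1), a vertex with one of the legs has odd degree and carries all of them. So the graph has a single vertex. By (O2) its degree is $1$ and there is no insertion $T$. By (O3) the value is $\frac12\cdot2^Ny=2^{n+2}y$. Uniqueness is Proposition \ref{prop-Hu}.
\end{proof}

\begin{remark}
Conjecture 4.9 of \cite{Hu21} is phrased through Algorithm A.1 there. Besides applying the recursions, that algorithm sets $\langle\gamma_1,\dots,\gamma_k\rangle=0$ unless $n-1$ divides $b=\sum_i(\deg_\CC\gamma_i-1)+3-n$. This vanishing holds for $\Phi_\varkappa$. Indeed, if $\zeta^{n-1}=1$, multiplying each correlator by $\zeta^b$ preserves admissibility and $\varkappa$, and so fixes $\Phi_\varkappa$. Thus the algorithm outputs $\Phi_\varkappa$, and the conjecture follows.
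\end{remark}

\subsection{Semisimplicity}
\begin{theorem}\label{thm-ss}
The potential $\Phi_\varkappa$ is generically semisimple if and only if $\varkappa\neq0$.
\end{theorem}

\begin{proof}
Let $L_t,\star_t$ belong to $R.\Theta^y$, and let $L^0_\tau,\star^0_\tau$ belong to $\Theta^y$. By (C1) and (C2),
\[
QL_t=L^0_{\tau(t)}Q_t
\]
for a formal map $\tau$ with $\tau(0)=0$ and an invertible power series $Q_t(z)$ with $Q_0=Q$. Differentiate this identity, cancel $L^0_{\tau(t)}$, and put $z=0$. The result is
\[
Q_t(0)\circ(\gamma\star_t)=\big(d\tau(\gamma)\star^0_{\tau(t)}\big)\circ Q_t(0).
\]
At $t=0$ this gives $d\tau=1$. So $\tau$ is a formal change of coordinates, and $d\tau$ identifies the two quantum products. The question is thereby reduced to $\cY$.

Ke \cite{Ke18} proved that the big quantum cohomology of every orbifold projective line is generically semisimple. By the divisor equation, the product depends on $y$ only through $ye^{t_\omega}$, where $t_\omega$ is the coordinate of $\omega$. So his theorem holds for each $y\neq0$. For $y=0$, the class $\omega$ has square zero at every point.
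\end{proof}

\begin{remark}\label{rem-ss}
In \cite[\S6]{Hu21}, the generic semisimplicity of $F$ is deduced from the correlators of length at most $4$. These cannot suffice, since $\Phi_0$ shares them. The operator $E\star$ has a nontrivial Jordan block at the origin, so its second order truncation need not determine its eigenvalues to second order. We have not used that section. Its conclusion is correct, by Theorems \ref{thm-special} and \ref{thm-ss}.
\end{remark}

\subsection{All genera}
\begin{theorem}\label{thm-all}
Let $y=2^{-n-3}$ for $m$ even, and $y=-\sqrt{-1}\cdot2^{-n-3}$ for $m$ odd. Then $\Omega^X_{g,k}=(R.\Theta^y)_{g,k}$ as maps $H^{\otimes k}\to H^*(\Mbar_{g,k};\CC)$, whenever $2g-2+k>0$.
\end{theorem}

\begin{proof}
By Theorem \ref{thm-special}, the correlator $\langle\epsilon_1,\dots,\epsilon_N\rangle$ of $X$ is $\frac12$ for $m$ even and $-\frac{\sqrt{-1}}2$ for $m$ odd. By Theorem \ref{thm-free}, both CohFTs therefore have genus zero potential $F$. Both are homogeneous for the same Euler field.

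Shift each of them to the formal point $t\in H$, replacing $\Omega_{g,k}$ by $\sum_l\frac1{l!}\pi_{l*}\Omega_{g,k+l}(\cdots,t,\dots,t)$. Extend scalars to the algebraic closure of the fraction field of $\CC[[t]]$, which is abstractly isomorphic to $\CC$. By Theorem \ref{thm-ss} the shifted theories are semisimple. Teleman's theorem \cite[Theorem 1]{Tel12} states that a homogeneous semisimple CohFT with unit is determined by its genus zero data. So the shifted theories agree. Their coefficients lie in $\CC[[t]]$, and we may put $t=0$.
\end{proof}

\section{The quadratic relation}\label{sec-quad}
\begin{theorem}\label{thm-quad}
The correlators of $\Phi_\varkappa$ satisfy $\langle\epsilon_1,\epsilon_1,\dots,\epsilon_{n+1},\epsilon_{n+1}\rangle=2^{n-3}(\varkappa^2-\frac14)$.
\end{theorem}

The left side is a polynomial in $y=2^{-n-2}\varkappa$. We compute its terms of positive degree and its constant term separately.

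\subsection{Terms of positive degree}
The class $\epsilon_N$ is not inserted, so every vertex in the graph sum has even degree by (O1). Suppose a vertex has degree $d\geq2$ and $k$ twisted legs. Its virtual class is pulled back from the moduli space without untwisted markings. So (O2) gives $k\geq4+(n-1)d\geq2n+2$. Hence the graph has one vertex, $d=2$, and there is no insertion $T$.

We must count maps of degree $2$ with two twisted markings over each of the first $n+1$ orbifold points, and none over the last two. Two components of degree $1$ would have to be joined over each of the last two points, which is impossible in genus $0$. So there is one component of degree $2$. A contracted tree cannot have exactly one twisted point, so this component is branched over the last two points. It is then unbranched over the others, and there are no contracted components.

The map is \'etale over $\cY$, hence unobstructed. Up to the deck transformation there are $2^{n+1}/2$ ways to label the markings. The contribution is
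\[
\tfrac12\cdot2^{2n+2}\cdot2^ny^2=2^{n-3}\varkappa^2 .
\]

\subsection{The constant term}
Let $y=0$. We exhibit a point of $\mathcal C(R.\Theta^0)$ over the ring $\CC[x_1,\dots,x_{n+1}]/(x_1^2,x_2^3,\dots,x_{n+1}^3)$. Put
\[
\gamma=\sum_ix_i\epsilon_i,\qquad\sigma=\frac12\sum_ix_i^2,\qquad g(\theta)=\exp\Big(\frac\sigma{\theta+z}-\frac\sigma z\Big).
\]
Then $\gamma\diamond\gamma=2\sigma v$ and $\sigma^{n+1}=0$. So $g$ is a rational function of $\theta$ with denominator $(\theta+z)^n$. The polynomials $\theta+z$ and $2\theta+z$ generate the unit ideal once $z$ is inverted. We can therefore write
\begin{equation}\label{eq-bezout}
g(\theta)=a(\theta)+\frac{4(2\theta+z)^2}{(\theta+z)^{n+1}}\,b(\theta+z),
\end{equation}
where $a,b$ are polynomials with coefficients in $\CC[z^{\pm1},\sigma]$. Define
\[
\widehat g=a(\delta)+q^{-1}b(\delta),\qquad f=\widehat g\,\one\big|_{q=1}\in H_{\rm amb}[z^{\pm1},\sigma].
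\]

\emph{Step 1: $f=\one+O(z^{-2})$.} The series
\[
I=\sum_{d\geq0}I_dq^{h/z+d},\qquad I_d=\prod_{j=1}^d\frac{4(2h+(2j-1)z)^2}{(h+jz)^{n+1}},
\]
formed with the cup product, solves (\ref{eq-ode}). We have $I_d=O(z^{-d(n-1)})$. Expanding the terms $d=0,1$ shows that the map $\mathsf L:h^j\mapsto B_jI|_{q=1}$ is $1+O(z^{-1})$, and that $\mathsf L\one=\one+O(z^{-2})$. By (\ref{eq-bezout}),
\[
\mathsf Lf=\widehat gI\big|_{q=1}=b(h)+\sum_{d\geq0}g(h+dz)I_d .
\]
The term $d=0$ is $\exp\big(-\sigma h/(z(h+z))\big)=\one+O(z^{-2})$. The terms $d\geq1$ are $O(z^{-2})$. Clearing denominators in (\ref{eq-bezout}) and putting $\theta=h-z$ gives
\[
b(h)=\frac{e^{-\sigma/z}}{4(2h-z)^2}\sum_{k=0}^n\frac{\sigma^kh^{n+1-k}}{k!}=O(z^{-2}).
\]
So $\mathsf L(f-\one)=O(z^{-2})$, and the claim follows.

\emph{Step 2: the components of $Qf$.} Equation (\ref{eq-ode}) can be written $(\delta+z)^{n+1}q^{-1}\Psi=4(2\delta+z)^2\Psi$. The operator $\delta+z$ is invertible on series in the powers $q^{\theta_l/z}$. It is also invertible on $\Psi_a\cdot\CC[q^{\pm1/(n-1)}][[z]]$, where it acts as $r_aq^{1/(n-1)}$ modulo $z$. Hence
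\[
Qf=\widehat g\Psi|_{q=1}=g(\delta)\Psi|_{q=1}.
\]

For $a\geq1$, write $g(\delta)\Psi_a=e^{\mathsf S/z}\Psi_a$ with $\mathsf S=O(\sigma)$. The conjugate of $-\delta/(\delta+z)$ by $\Psi_a$ has the form $\sum_{i,j\geq0}a_{ij}(q)z^i(zq\partial_q)^j$. Since $z\partial_\sigma g=-\frac\theta{\theta+z}g$, we obtain
\[
\partial_\sigma\mathsf S=\sum_{i,j}a_{ij}(q)z^i\big(zq\partial_q+q\partial_q\mathsf S\big)^j\,1 .
\]
By induction on the order in $\sigma$, the series $\mathsf S$ is regular at $z=0$. So the logarithm of the $e_a$-component of $Qf$ has at most a simple pole.

The $H_0$-component of $Qf$ is $f_0=\sum_lc_lg(\theta_l)$. From (\ref{eq-Psi0}),
\[
g(\theta_0)=\exp\Big(\frac\sigma z+\frac{\sigma v}{z^2}\Big),\qquad\frac{g(\theta_1)}{g(\theta_0)}=e^{-4\sigma/z},\qquad c_1=-\frac{z^{n-1}}{2^{n+5}}\Big(1+\frac{nv}{2z}\Big).
\]
The series $\log(f_0/g(\theta_0))$ equals $c_1e^{-4\sigma/z}$ plus multiples of $z^{l(n-1)}(\sigma/z)^k(v/z)^j$ with $l\geq2$, $k\leq n$ and $j\leq1$. These further terms are divisible by $z$, because $n\geq4$. Put $c=2^{n-5}/n!$ and $u=\sigma-c\sigma^n$. Expanding at $z=0$, we get
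\begin{equation}\label{eq-log}
\log f_0=\Big(\frac uz+\frac{nc}4\sigma^{n-1}+O(z)\Big)e_0+\Big(\frac{\sigma-\frac{nc}2\sigma^n}{z^2}+O(z^{-1})\Big)v .
\end{equation}

\emph{Step 3: a point of the cone.} Put $\mathbf p=zf+e^{u/z}\gamma$. By (\ref{eq-log}), $f_0\equiv e^{u/z}\alpha(z)$ modulo $v$, where $\alpha$ is a power series with $\alpha(0)=\exp(\frac{nc}4\sigma^{n-1})$. Since $v\diamond\gamma=0$, the $H_0$-component of $Q\mathbf p/z$ is $f_0\diamond\big(e_0+\gamma/(z\alpha)\big)$. Its logarithm is
\[
\log f_0+\frac\gamma{z\alpha}-\frac{\sigma v}{z^2\alpha^2}.
\]
We have $\sigma/\alpha(0)^2=\sigma-\frac{nc}2\sigma^n$, so the double poles cancel. By Step 2 and (C3), $Q\mathbf p$ lies on the cone of the topological theory of $(H,\diamond)$.

In genus zero, $\Theta^0$ differs from this topological theory only on inputs in which some $\epsilon_i$ occurs at least four times. The $\epsilon_i$-component of $Q\mathbf p$ is a multiple of $x_i$ for $i\leq n+1$, and is zero otherwise. Since $x_i^3=0$, such inputs do not contribute to (\ref{eq-cone}). Thus $Q\mathbf p\in\mathcal C(\Theta^0)$, and $\mathbf p\in\mathcal C(R.\Theta^0)$ by (C1).

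By Step 1, $\mathbf p=z\one+\gamma+O(z^{-1})$. So its coefficient of $z^{-1}$ is the gradient of $\Phi_0$ at $\gamma$. Pairing with $\epsilon_1$ gives
\[
(\partial_{\epsilon_1}\Phi_0)(\gamma)=x_1(\sigma-c\sigma^n).
\]
Comparing the coefficients of $x_1x_2^2\cdots x_{n+1}^2$, we find that the constant term is $-c\cdot n!=-2^{n-5}$. This proves Theorem \ref{thm-quad}.\qed

\medskip
Together with Theorem \ref{thm-special}, this shows that the invariant $\langle\varepsilon_1,\varepsilon_1,\dots,\varepsilon_{n+1},\varepsilon_{n+1}\rangle_{0,2n+2,n-1}$ of $X$ is $0$ for $n\equiv0\bmod4$ and $2^{n-4}$ for $n\equiv2\bmod4$. This completes the proof of \cite[Conjecture 4.11]{Hu21}.

\end{document}
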